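# When is every small number an eigenvalue of the p(x)-Laplacian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihăilescu and Rădulescu proved that every small $\lambda>0$ is a Dirichlet eigenvalue of $-\Delta_{p(x)}u=\lambda|u|^{q(x)-2}u$ if $\min q<\min p<\max q$. For Lipschitz $p$ and continuous subcritical $q$, we prove that this conclusion holds if and only if the modular Poincaré inequality fails. In particular it holds whenever $q\not\equiv p$. The eigenvalues with a positive eigenfunction then form an interval. Under a condition weaker than a change of sign of $q-p$, this interval is $(0,\Lambda]$ with $\Lambda<\infty$, and each $\lambda<\Lambda$ has two positive eigenfunctions. For Lipschitz $p$, this also settles the mountain pass problem left open in their paper.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with smooth boundary. Let $p,q\in C(\overline\Omega)$ satisfy $p>1$ and $1<q<p^*$ on $\overline\Omega$. Here $p^*=Np/(N-p)$ where $p<N$, and $p^*=\infty$ elsewhere. Superscripts $\pm$ denote maxima and minima. We study

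$$-\operatorname{div}\big(|\nabla u|^{p(x)-2}\nabla u\big)=\lambda|u|^{q(x)-2}u,\qquad u\in X:=W_0^{1,p(\cdot)}(\Omega).\tag{1.1}$$

Let $\Sigma$ be the set of $\lambda>0$ for which there is a nonzero weak solution. Let $\Sigma_+$ be the set for which there is a nonzero nonnegative one. For Lipschitz $p$, such a solution is positive (Lemma 4). Put

$$\lambda_*=\inf_{u\in X\setminus\{0\}}\frac{\int_\Omega|\nabla u|^{p}}{\int_\Omega|u|^{q}}.$$

### Previous results

* Mihăilescu and Rădulescu [15] proved that if $q^-<p^-<q^+$ and $p^+<N$, then all small $\lambda$ lie in $\Sigma$. They observed that this forces $\lambda_*=0$. When also $p^+<q^+$, they found a mountain pass geometry but could not bound the Palais–Smale sequences.
* Marcos and Soninhekpon [14] gave a weighted version assuming $q^-<p^-$. Fan [5] constructed Ljusternik–Schnirelmann eigenvalues on each energy level and studied the principal ones.
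* A theorem of Ho and Winkert [10] implies $\Sigma=(0,\infty)$ if $p<N$ is Lipschitz and $q<p$ at some point. It gives no information about $\Sigma_+$.
* The mountain pass theorem applies if $p^+<q^-$ (Fan and Zhang [6]). Zhang and Zhao [18] treat reactions that are superlinear at every point.
* For $q\equiv p$, Fan, Zhang and Zhao [7] showed that $\inf\Sigma$ can be positive, and that $\inf\Sigma=0$ if $p$ has a strict local extremum.
* For $p\equiv2$ and sign-changing $q-2$, García-Melián, Rossi and Sabina de Lis [9] obtained a threshold for positive solutions and a second solution below it, in the spirit of [2].

### New results

**Theorem 1.** *Let $p$ be Lipschitz. The following are equivalent:*

(a) *$\lambda_*=0$;*

(b) *every sufficiently small $\lambda>0$ lies in $\Sigma$;*

(c) *$(0,\Lambda)\subset\Sigma_+\subset(0,\Lambda]$ for some $\Lambda\in(0,\infty]$.*

*They hold whenever $q\not\equiv p$, and also when $q\equiv p$ has a strict local extremum in $\Omega$.*

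*If $p$ is merely continuous, (a) still holds in these two cases, and (a) holds if and only if almost every sufficiently small $\lambda>0$ lies in $\Sigma_+$.*

To describe $\Sigma_+$ further, let $G$ range over the nonempty open subsets of $\Omega$ and define

$$\gamma_0=\sup_G\Big(\min_{\partial G}p-\inf_Gq\Big),\qquad \gamma_\infty=\sup_G\Big(\sup_Gq-\max_{\partial G}p\Big).$$

The idea of comparing exponents in $G$ and on $\partial G$ goes back to [7]. Taking small balls for $G$ gives

$$\gamma_0\ge\max(p-q)\ge p^--q^-,\qquad \gamma_\infty\ge\max(q-p)\ge q^+-p^+.\tag{1.2}$$

Write $u_\pm=\max(\pm u,0)$ and

$$\Phi(u)=\int_\Omega\frac{|\nabla u|^p}{p},\qquad \Psi(u)=\int_\Omega\frac{u_+^q}{q},\qquad J_\lambda=\Phi-\lambda\Psi .$$

**Theorem 2.** *Let $p$ be Lipschitz.*

(i) *If $\gamma_\infty>0$, then $J_\lambda$ satisfies the Palais–Smale condition for every $\lambda>0$.*

(ii) *If $\gamma_0>0$ and $\gamma_\infty>0$, in particular if $q-p$ changes sign, then $\Sigma_+=(0,\Lambda]$ with $0<\Lambda<\infty$. Every $\lambda\in(0,\Lambda)$ has two distinct positive eigenfunctions $u_0\le u_1$.*

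(iii) *If $\gamma_\infty<0$, then every $J_\lambda$ is coercive and $\Sigma_+=(0,\infty)$.*

To my knowledge, the implications from (a) to (b) and (c), and Theorem 2(i)–(ii), are new for variable $p$. Theorem 1 replaces the hypothesis of [15] by a necessary and sufficient one. It allows $q\ge p$ with an arbitrary contact set $\{q=p\}$, which the results above do not cover. For $q\equiv p$, it improves the conclusion $\inf\Sigma=0$ of [7] to a whole interval of eigenvalues.

By (1.2), Theorem 2 applies when $q^-<p^-$ and $p^+<q^+$. For Lipschitz $p$, it therefore supplies the mountain pass solution sought in [15]. Part (iii) shows that the condition on $\gamma_\infty$ in (ii) is sharp, apart from the borderline case $\gamma_\infty=0$.

**Example.** On the unit ball of $\mathbb R^4$, let $q=p-\frac12$.

* If $p=2+|x|^2$, then $\gamma_\infty=-\frac12$ and $\Sigma_+=(0,\infty)$.
* If $p=3-|x|^2$, then $G=\Omega$ gives $\gamma_\infty\ge\frac12$. So (ii) applies, although $q<p$ everywhere.

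Both pairs satisfy the hypotheses of [15], with the same $p^\pm$ and $q^\pm$.

I do not know whether "almost every" can be replaced by "every" in Theorem 1 for all continuous $p$. Under the exact hypotheses of [15], however, $\Sigma$ is determined by the following minor extension of the result from [10] quoted above.

**Proposition 3.** *If $p$ is continuous and $q<p$ at some point, then every $\lambda>0$ has infinitely many eigenfunctions.*

The main tool is Proposition 6: nonnegative approximate supersolutions either tend to infinity in measure, or have a small positive power bounded in $L^1(\Omega)$.

## 2. Preliminaries

Integrals are over $\Omega$ unless indicated otherwise, and elements of $X$ are extended by zero. We write $\|u\|$ for the Luxemburg norm of $\nabla u$, and

$$E(u)=\int|\nabla u|^p,\qquad A=\Phi',\qquad d=\operatorname{dist}(\cdot,\partial\Omega),\qquad \kappa=\frac N{N-1}.$$

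**Function spaces** [3, 6]. The space $X$ is reflexive and embeds compactly in $L^{p(\cdot)}$ and $L^{q(\cdot)}$. The map $u\mapsto u_+$ is continuous on $X$, and $E(u)$ lies between $\|u\|^{p^-}$ and $\|u\|^{p^+}$. The operator $A$ is bounded, continuous, strictly monotone and of type $(S_+)$. Hence, for the functionals used below, any *bounded* sequence along which the derivative tends to zero has a convergent subsequence. This remains true if $\lambda$ varies along a convergent sequence.

The functional $J_\lambda$ is weakly sequentially lower semicontinuous. Its critical points are exactly the nonnegative solutions of (1.1). Each of our integral functionals $I$ satisfies

$$I(u)+I(v)=I(u\wedge v)+I(u\vee v).\tag{2.1}$$

If $p$ is Lipschitz, any $\varphi\in W^{1,p(\cdot)}(\Omega)$ with $0\le\varphi\le Cd$ belongs to $X$: mollify $(\varphi-t)_+$ and let $t\downarrow0$.

**Sobolev inequalities.** For $z\in W_0^{1,1}(\Omega)$,

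$$\|z\|_{L^\kappa}\le C\int|\nabla z|,\qquad \int|z|\le C|\{z\ne0\}|^{1/N}\int|\nabla z|.\tag{2.2}$$

If $Q$ is a cube and $z\in W^{1,r}(Q)$ vanishes on at least half of $Q$, then

$$\|z\|_{L^t(Q)}\le C\|\nabla z\|_{L^r(Q)}\qquad(1\le t<r^*).\tag{2.3}$$

**The distance function.** For $0\le f\in W^{1,1}(\Omega)$,

$$\int f\le C\int d\,(|\nabla f|+f).\tag{2.4}$$

Indeed, let $V=\chi\,d\,\nabla d$, where the cutoff $\chi$ equals $1$ near $\partial\Omega$ and is supported where $d$ is smooth. Then $|V|\le Cd$ and $\operatorname{div}V\ge1-Cd$, and (2.4) follows by integration by parts. Also, $d$ is semiconcave by the uniform exterior ball condition. Hence $\Delta d\le C$ in distributions on $\Omega$.

**Critical point theorems.** We use the following results for $C^1$ functionals on a Banach space.

* **(J)** (Struwe's monotonicity trick, in the form of Jeanjean [11, Theorem 1.1].) Let $\Psi\ge0$ and let $\Phi$ be coercive. Suppose that for all $\mu$ in an interval of positive numbers, the mountain pass level $c_\mu$ of $\Phi-\mu\Psi$ between two fixed points exceeds the values at these points. Then for almost every such $\mu$ there is a bounded Palais–Smale sequence at level $c_\mu$.
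* **(MP)** (Pucci and Serrin [16].) A functional that satisfies the Palais–Smale condition, has a local minimizer $u_0$, and is unbounded below has a critical point other than $u_0$.
* **(K)** (Kajikiya [13].) Let $I$ be even, bounded below and satisfy the Palais–Smale condition, with $I(0)=0$. Suppose that for every $k$ it is negative on a sphere about $0$ in some $k$-dimensional subspace. Then $I$ has nonzero critical points converging to $0$.

**Lemma 4.** *If $p$ is Lipschitz, every nonzero nonnegative solution $u$ of (1.1) lies in $C^1(\overline\Omega)$ and satisfies $cd\le u\le Cd$ for some $c,C>0$.*

*Proof.* Weak solutions with subcritical growth are bounded [8]. For Hölder continuous $p$, bounded solutions belong to $C^{1,\alpha}(\overline\Omega)$ [4]. What remains is Hopf's lemma (cf. [17]), for which we give a barrier valid for Lipschitz $p$.

On an annulus $R/2<\rho=|x-y|<R$ in $\Omega$, let $w=\int_\rho^R\omega(t)\,dt$, where $\omega(t)=\exp(-Te^{Kt})$. Then

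$$\operatorname{div}(|\nabla w|^{p-2}\nabla w)=\omega(\rho)^{p-1}\Big[\big((p-1)K+\partial_\rho p\big)Te^{K\rho}-\frac{N-1}\rho\Big]\ge0,$$

provided $(p^--1)K\ge1+\|\nabla p\|_\infty$ and $T\ge2(N-1)/R$. Moreover $w\to0$ uniformly as $T\to\infty$. So if $u>0$ in $B_R(y)\subset\Omega$, weak comparison gives $u\ge w$ on the annulus for large $T$. Thus $\nabla u\ne0$ at any zero of $u$ on $\partial B_R(y)$. This excludes interior zeros and gives $\partial_\nu u<0$ on $\partial\Omega$. ∎

## 3. An alternative for approximate supersolutions

In Sections 3–5, $p$ is Lipschitz. Consider $0\le u\in X$ such that, for some function $g\ge0$ and some $\varepsilon\ge0$,

$$\langle Au,\varphi\rangle\ge\int g\varphi-\varepsilon\|\varphi\|\qquad\text{for all }0\le\varphi\in X.\tag{3.1}$$

Put $U=e+u$ and $s_0=\frac12\min\{1,p^--1\}$. The next lemma adapts Moser's test functions.

**Lemma 5.** *There are $\varepsilon_0\in(0,1)$ and $C$, depending only on $p$ and $\Omega$, with the following property. Assume (3.1) with $\varepsilon\le\varepsilon_0$. Let $0\le s\le s_0$, and let $h$ be either $1/\log U$ or a constant in $(0,1]$. Set*

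$$b=\frac{d\,h\,|\nabla u|}{U},\qquad H=h\,(1+|\log h|+d\log U),\qquad \varphi=(d\,h)^pU^{1+s-p}.$$

*Then*

$$\int g\varphi+\int U^sb^p\le C\int U^sH^p+C\varepsilon.\tag{3.2}$$

*Proof.* Differentiation gives

$$\nabla\varphi=U^s\Big(\frac{d\,h}U\Big)^{p-1}\Big(R-k\,\frac{d\,h\,\nabla u}{U}\Big),\qquad R=hp\nabla d+d\,h\log\Big(\frac{d\,h}U\Big)\nabla p.$$

Here $k=p-1-s$ if $h$ is constant, and $k=p-1-s+p/\log U$ otherwise. So $s_0\le k\le2p^+$ and $|R|\le CH$.

Since $H\le1+d\log U$ and $U^{1+s-p}\le U^{-s_0}$, we have $|\nabla\varphi|\le C(1+b)$ and $0\le\varphi\le Cd$. Therefore $\varphi\in X$ and

$$\|\varphi\|\le1+E(\varphi)\le C\Big(1+\int U^sb^p\Big)<\infty.$$

By Young's inequality,

$$|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\le U^sb^{p-1}(CH-s_0b)\le U^s\Big(CH^p-\frac{s_0}2b^p\Big).$$

Insert these bounds in (3.1). For $\varepsilon_0$ small, the term $C\varepsilon\int U^sb^p$ is absorbed. ∎

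For $s=0$ and $h=1/\log U$ we have $H\le C$. Hence

$$\int\frac{g\,d^p}{U^{p-1}(\log U)^p}+\int\big(d\,|\nabla\log\log U|\big)^p\le C.\tag{3.3}$$

A double logarithm also governs Julin's interior Harnack inequality [12]. We need an estimate that holds up to the boundary and tolerates the error in (3.1).

**Proposition 6.** *Let $0\le u_n\in X$ satisfy (3.1) with $g=0$ and $\varepsilon=\varepsilon_n\to0$. Along a subsequence, either*

(I) *$u_n\to\infty$ in measure on $\Omega$, or*

(II) *$\sup_n\int u_n^s<\infty$ for some $s\in(0,1)$.*

*Proof.* **Step 1.** Let $w_n=\log\log U_n\ge0$, and let $m_n$ be its mean over a fixed ball $B\Subset\Omega$. By (3.3) and Poincaré's inequality, $w_n-m_n$ is bounded in $L^1(\Omega')$ for every smooth connected $\Omega'$ with $B\subset\Omega'\Subset\Omega$. If $(m_n)$ is unbounded, (I) follows. Otherwise $(w_n)$ is bounded in $L^1_{\rm loc}(\Omega)$, so

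$$\lim_{M\to\infty}\sup_n|\{u_n>M\}|=0.\tag{3.4}$$

**Step 2.** Assume (3.4), and suppose that $\sup_n\int U_n^s=\infty$ for every $s\in(0,1)$. By the intermediate value theorem, along a subsequence there are $s_n>0$ with $s_n\to0$ such that $v_n=U_n^{s_n}\ge1$ satisfies

$$\int(v_n-1)=1.\tag{3.5}$$

By (3.4), $v_n\to1$ in measure. We drop the index $n$ and apply Lemma 5 with $h=s=s_n$. Then $b=d|\nabla v|/v$ and $H=s(1+|\log s|)+d\log v$. Thus

$$\int vb^p\le C\int v\,(d\log v)^p+o(1).\tag{3.6}$$

Let $z=d\cdot v\in W_0^{1,1}(\Omega)$ and $\alpha=1/(2N)$. We have $0\le\log v\le(\log z)_++|\log d|$, and $d^{p-1}|\log d|^p$ is bounded. Hence

$$v\,(d\log v)^p=z\,d^{p-1}(\log v)^p\le C(z+z^{1+\alpha}).\tag{3.7}$$

Since $\int z\le C$, Hölder's inequality gives $\int z^{1+\alpha}\le C\|z\|_{L^\kappa}^{1/2}$. Also $|\nabla z|\le v(1+b)\le v(2+b^p)$. By (2.2), (3.6) and (3.7),

$$\|z\|_{L^\kappa}\le C+C\|z\|_{L^\kappa}^{1/2}.$$

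So $z$ is bounded in $L^\kappa$.

As $1+\alpha<\kappa$, the functions $v\,(d\log v)^p$ and $d\,(v-1)$ are uniformly integrable. They tend to zero in measure, hence in $L^1$. Now (3.6) gives $\int vb^p\to0$. Since $b\le\tau+C_\tau b^p$ for every $\tau>0$, it follows that $\int d|\nabla v|=\int vb\to0$. Applying (2.4) to $v-1$ gives $\int(v-1)\to0$, contradicting (3.5). ∎

## 4. Local bounds and compactness

If $\gamma_\infty>0$, there are $r>1$, $\sigma>0$, a ball $B\Subset\Omega$, and $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $B$, such that

$$q\ge r+\sigma\ \text{ on }B,\qquad p\le r\ \text{ where }\nabla\eta\ne0.\tag{4.1}$$

To see this, choose $G$, $x_0\in G$ and $r$ with $\max_{\partial G}p<r<q(x_0)$, and a small ball $B$ about $x_0$. The set $\overline B\cup\{x\in\overline G:p(x)\ge r\}$ is a compact subset of $G$. Take $\eta\in C_c^\infty(G)$ equal to $1$ near it.

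If $\gamma_0>0$, the same construction gives $r,\sigma,B,\eta$ with

$$q\le r-\sigma\ \text{ on }B,\qquad p\ge r\ \text{ where }\nabla\eta\ne0.\tag{4.2}$$

We have $E(t\eta)\le Ct^r$ and $\int(t\eta)^q\ge|B|t^{r\pm\sigma}$, for $t\ge1$ and $t\le1$ respectively. Consequently, for every $\lambda>0$,

$$\begin{aligned}\gamma_\infty>0&\ \Longrightarrow\ \lambda_*=0\ \text{ and }\ J_\lambda(t\eta)\to-\infty\ \text{ as }t\to\infty,\\ \gamma_0>0&\ \Longrightarrow\ \lambda_*=0\ \text{ and }\ J_\lambda(t\eta)<0\ \text{ for small }t>0.\end{aligned}\tag{4.3}$$

Statements (4.1)–(4.3) use only the continuity of $p$.

The next lemma follows the nonlinear capacity method of Mitidieri and Pohozaev.

**Lemma 7.** *The following hold with $C$ independent of $u$ and $\lambda$.*

(a) *Assume (4.1). If $u\ge0$ satisfies (3.1) with $g=\lambda u^{q-1}$ and $\varepsilon$ below a fixed positive constant, then $\lambda\int_Bu^{q-1}U^{1-r}\le C$. In particular, a sequence of such functions with $\inf\lambda_n>0$ cannot tend to $\infty$ in measure.*

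(b) *Assume (4.2). Every positive solution of (1.1) satisfies*

$$\lambda(\tau^{-\sigma}-1)\,|B\cap\{u<\tau\}|\le C\qquad(0<\tau<1).$$

*Proof.* (a) Let $m=p^++1$ and $\varphi=\eta^mU^{1-r}$. Young's inequality gives

$$|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\le C|\nabla\eta|^pU^{p-r}-\frac{r-1}2\eta^mU^{-r}|\nabla u|^p.$$

The first term on the right is bounded, by (4.1). Moreover $\|\varphi\|\le C+C\int\eta^mU^{-r}|\nabla u|^p$. Insert these bounds in (3.1) and absorb the error. The last assertion follows from $q\ge r+\sigma$ on $B$.

(b) By Lemma 4, $\varphi=\eta^m(u^{1-r}-1)_+$ is Lipschitz with compact support. The same computation gives

$$|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\le C|\nabla\eta|^pu^{p-r}\mathbf 1_{\{u<1\}}\le C.$$

Hence $\lambda\int_Bu^{q-1}(u^{1-r}-1)_+\le C$. The integrand is at least $\tau^{-\sigma}-1$ where $u<\tau$. ∎

For a fixed bounded measurable function $\underline u\ge0$, define

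$$f(x,t)=\max\{t,\underline u(x)\}^{q(x)-1},\quad F(x,t)=\int_0^tf(x,\tau)\,d\tau,\quad I_\lambda(u)=\Phi(u)-\lambda\int F(x,u).$$

The choice $\underline u=0$ gives $I_\lambda=J_\lambda$.

**Proposition 8.** *Suppose that $\lambda_n\to\lambda\in(0,\infty)$, $I_{\lambda_n}(u_n)\le C$ and $I_{\lambda_n}'(u_n)\to0$. Then a subsequence either converges in $X$ or tends to $+\infty$ in measure. If $\gamma_\infty>0$, the second case cannot occur.*

*Proof.* Since $f\ge0$, testing with $-(u_n)_-$ gives $E((u_n)_-)\le o(1)\|(u_n)_-\|$. So $(u_n)_-\to0$ in $X$. We have $I_\mu(u_+)\le I_\mu(u)$ and $I_\mu'(u_+)=I_\mu'(u)+Au_-$, so we may assume $u_n\ge0$.

Then (3.1) holds with $g=\lambda_nu_n^{q-1}$ and $\varepsilon_n\to0$. Apply Proposition 6. If $\gamma_\infty>0$, Lemma 7(a) excludes (I). It remains to show that (II) implies boundedness in $X$.

Let $s$ be as in (II) and put $\delta=s/(3N)$. We claim that for some $\vartheta<1$,

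$$\int u_n^{p+\delta}\le C(1+E(u_n))^\vartheta.\tag{4.4}$$

Cover $\Omega$ by finitely many cubes $Q$ such that $p$ oscillates by at most $\delta$ on $Q\cap\Omega$. Fix one of them and put

$$r=\inf_{Q\cap\Omega}p,\qquad t=r+2\delta,\qquad \beta=\frac{t-s}{\kappa r-s}.$$

Since $t<r+s/N$, we have $0<\kappa\beta<1$. By (II), there is $M$ with $|\{u_n>M\}|\le|Q|/2$ for all $n$. Hölder's inequality, and (2.3) applied to $(u_n-M)_+$, give

$$\int_Qu_n^t\le\Big(\int_Qu_n^s\Big)^{1-\beta}\Big(\int_Qu_n^{\kappa r}\Big)^\beta\le C\Big(1+\int_Q|\nabla u_n|^r\Big)^{\kappa\beta}.$$

On $Q\cap\Omega$ we have $r\le p$ and $p+\delta\le t$. Summing over the cubes proves (4.4).

We now use a variable multiplier, as in [18]. Let $\theta=1/(p+\delta)$. This function is Lipschitz, so $\|\theta u\|\le C\|u\|$. For $u\ge0$,

$$I_\mu(u)-\langle I_\mu'(u),\theta u\rangle=\int\Big(\frac1p-\theta\Big)|\nabla u|^p-\int u|\nabla u|^{p-2}\nabla u\cdot\nabla\theta+\mu\int(\theta uf-F).$$

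Here $1/p-\theta\ge c>0$, and the middle term is at least $-\frac c2E(u)-C\int u^p$. Since $\theta\ge1/q$ wherever $q\ge p+\delta$,

$$\theta uf-F\ge\Big(\theta-\frac1q\Big)u^q-C\ge-C(1+u^{p+\delta}).$$

Together with (4.4), this gives

$$\frac c2E(u_n)\le C+o(1)\|u_n\|+C(1+E(u_n))^\vartheta.$$

As $\|u_n\|\le1+E(u_n)$, the sequence is bounded. ∎

## 5. Local minimizers

The idea of showing directly that a minimizer below a supersolution is a local minimizer in the energy space appears in Alama [1] for semilinear equations. Our proof needs no strong comparison principle.

**Lemma 9.** *Let $\bar u$ be a positive eigenfunction for $\mu$, and let $0<\lambda<\mu$. Then $J_\lambda$ attains its minimum over $\{u\in X:u\le\bar u\}$. Any minimizer $u_0$ is a local minimizer of $J_\lambda$ on $X$, and hence a nonnegative solution of (1.1), possibly zero.*

*Proof.* The constraint set is weakly closed, and $\Psi\le\Psi(\bar u)$ on it. So the minimum is attained.

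For $u\in X$ put $w=(u-\bar u)_+$. Then $w\to0$ as $u\to u_0$, and (2.1) gives

$$J_\lambda(u)\ge J_\lambda(u_0)+J_\lambda(\bar u+w)-J_\lambda(\bar u).$$

It suffices to prove that $J_\lambda(\bar u+w)\ge J_\lambda(\bar u)$ for all $w\ge0$ of small norm.

Let

$$D=\frac{|\nabla\bar u+\nabla w|^p-|\nabla\bar u|^p}p-|\nabla\bar u|^{p-2}\nabla\bar u\cdot\nabla w\ge0.$$

The equation for $\bar u$ gives

$$J_\lambda(\bar u+w)-J_\lambda(\bar u)\ge\int D+\int w\big(\mu\bar u^{q-1}-\lambda(\bar u+w)^{q-1}\big).$$

By Lemma 4, there is $\delta>0$ such that the last integrand is nonnegative where $w\le2\delta d$. Put $z=(w-\delta d)_+$. Where $w>2\delta d$, we have $\bar u+w\le Cz$. Therefore

$$J_\lambda(\bar u+w)-J_\lambda(\bar u)\ge\int D-C\int z^q.\tag{5.1}$$

Let $S=\{z>0\}$ and $Y=|S|+E(z)$. As $\|w\|\to0$, we have $|S|\to0$ and hence $Y\to0$. By (5.1), it is enough to show that $\int D\ge cY$ and $\int z^q=o(Y)$.

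*The lower bound.* From $\Delta d\le C$, $|\nabla d|=1$ and (2.2),

$$\delta|S|-\int_S|\nabla w|\le-\int\nabla d\cdot\nabla z\le C\int z\le C|S|^{1/N}\Big(\delta|S|+\int_S|\nabla w|\Big).$$

For small $|S|$ this gives $\delta|S|\le3\int_S|\nabla w|$. With $T=\{|\nabla w|>\delta/6\}$, it follows that $\delta|S|\le6\int_T|\nabla w|$. Consequently $Y\le C\int_T|\nabla w|^p$.

Since $\nabla\bar u$ is bounded, $D\ge c|\nabla w|^p$ on $T$. For large $|\nabla w|$ this follows from the growth of $D$, and for $|\nabla w|$ in a compact subset of $(0,\infty)$ from strict convexity and compactness. Thus $\int D\ge cY$.

*The upper bound.* Since $q<p^*$ on $\overline\Omega$, we can cover $\Omega$ by finitely many cubes $Q$, each with numbers $r=\inf_{Q\cap\Omega}p$ and $t$ satisfying

$$\max\Big\{r,\sup_{Q\cap\Omega}q\Big\}<t<r^*.$$

Once $|S|\le|Q|/2$, (2.3) gives $\int_Qz^t\le CY^{t/r}$. For $0<\tau<1$ we have $z^q\le\tau\mathbf 1_S+C_\tau z^t$ on $Q\cap\Omega$. As $t/r>1$ and $\tau$ is arbitrary, $\int z^q=o(Y)$. ∎

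## 6. Proofs of the main results

### Proof of Theorem 1

Clearly (c) implies (b). Testing (1.1) with $u$ shows that every eigenvalue is at least $\lambda_*$. So (b), or its almost-everywhere version, implies (a).

If $q\not\equiv p$, then $\gamma_0>0$ or $\gamma_\infty>0$ by (1.2). The same is true if $q\equiv p$ has a strict local extremum, by taking for $G$ a small ball around it. In both cases (4.3) gives (a).

Now assume (a). For each $\lambda>0$ there is then $0\le\phi_\lambda\in X$ with $J_\lambda(\phi_\lambda)<0$.

**Step 1: continuous $p$.** On the unit sphere, $\Phi\ge1/p^+$ and $\Psi$ is bounded. Choose $\lambda_0>0$ with $\inf_{\|u\|=1}J_{\lambda_0}>0$.

Let $\lambda\in(0,\lambda_0)\setminus\Sigma_+$. Then $J_\lambda\ge0$ on the closed unit ball, since a negative minimum there would be attained at an interior point. Hence $\|\phi_\lambda\|>1$. Applying (J) with endpoints $0$ and $\phi_\lambda$ shows that almost every $\mu\in[\lambda,\lambda_0]$ lies in $\Sigma_+$. This holds for each such $\lambda$, so $(0,\lambda_0)\setminus\Sigma_+$ is a null set.

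**Step 2: Lipschitz $p$.** By Step 1, $\Lambda:=\sup\Sigma_+>0$. Suppose that some $\lambda\in(0,\Lambda)$ is not in $\Sigma_+$, and write $\phi=\phi_\lambda$. Then $0$ is the only critical point of $J_\lambda$. By Lemma 9, it is a local minimizer, and

$$J_\lambda\ge0\ \text{ on }\{u\le\bar u\}\quad\text{for every positive eigenfunction }\bar u\text{ of every }\mu>\lambda.\tag{6.1}$$

Choose $0<\rho<\|\phi\|$ such that $J_\lambda\ge0$ for $\|u\|\le2\rho$. We claim that $\inf_{\|u\|=\rho}J_\lambda>0$. Otherwise there are $v_n\rightharpoonup v$ with $\|v_n\|=\rho$ and $J_\lambda(v_n)\to0$. Then $J_\lambda(v)=0$, so $v$ is a local minimizer and $v=0$. This gives $\Psi(v_n)\to0$ and hence $\Phi(v_n)\to0$, which is impossible.

It follows that $\inf_{\|u\|=\rho}J_\mu\ge a>0$ for all $\mu$ near $\lambda$. By (J), there are $\lambda_n>\lambda$ with $\lambda_n\to\lambda$, and positive eigenfunctions $u_n$ for $\lambda_n$, such that

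$$a\le J_{\lambda_n}(u_n)\le\max_{0\le t\le1}J_\lambda(t\phi).$$

No subsequence converges in $X$, since its limit would be a nonzero critical point of $J_\lambda$. By Proposition 8, we may therefore assume that $u_n\to\infty$ in measure.

By convexity and the equation for $u_n$,

$$\Phi(\phi\vee u_n)\ge\Phi(u_n)+\langle Au_n,(\phi-u_n)_+\rangle\ge\Phi(u_n).$$

So (2.1) gives $\Phi(\phi\wedge u_n)\le\Phi(\phi)$. By dominated convergence, $\Psi(\phi\wedge u_n)\to\Psi(\phi)$. Hence $J_\lambda(\phi\wedge u_n)<0$ for large $n$. This contradicts (6.1) with $\bar u=u_n$, and proves (c). ∎

### Proof of Theorem 2

Part (i) is contained in Proposition 8.

**Part (ii).** By (4.3) and Theorem 1, $(0,\Lambda)\subset\Sigma_+\subset(0,\Lambda]$ with $\Lambda>0$.

*Two solutions.* Let $\lambda<\mu<\Lambda$, and let $\bar u$ be a positive eigenfunction for $\mu$. With $\eta$ from (4.2), we have $t\eta\le\bar u$ and $J_\lambda(t\eta)<0$ for small $t>0$. So Lemma 9 gives a positive solution $u_0$ that is a local minimizer, with $J_\lambda(u_0)<0$.

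Form $I_\lambda$ with $\underline u=u_0$. On $\{u\le u_0\}$ we have $I_\lambda(u)=\Phi(u)-\langle Au_0,u\rangle\ge I_\lambda(u_0)$, by convexity. On $\{u\ge u_0\}$, the difference $I_\lambda-J_\lambda$ is constant. Thus, by (2.1),

$$I_\lambda(u)\ge I_\lambda(u\vee u_0)\ge I_\lambda(u_0)\qquad\text{for }u\text{ near }u_0.$$

Since $I_\lambda\le J_\lambda$ on nonnegative functions, (4.3) shows that $I_\lambda$ is unbounded below. It satisfies the Palais–Smale condition by Proposition 8. By (MP), it has a critical point $u_1\ne u_0$.

The two equations give $\langle Au_0-Au_1,(u_0-u_1)_+\rangle=0$, so $u_1\ge u_0$. Hence $u_1$ solves (1.1).

*The endpoint.* Take $\lambda_n\uparrow\Lambda$ and positive eigenfunctions $u_n$ with $J_{\lambda_n}(u_n)<0$. Let $B$ be the ball in (4.2). By Lemma 7(b), there is $\tau>0$ such that

$$|B\cap\{u_n\ge\tau\}|\ge|B|/2\qquad\text{for all }n.\tag{6.2}$$

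By Lemma 7(a), alternative (II) of Proposition 6 holds along a subsequence. So for some $M$, the set $B\cap\{\tau\le u_n\le M\}$ has measure at least $|B|/4$. Now (3.3), with $g=\lambda_nu_n^{q-1}$, gives $c\lambda_n\le C$. Hence $\Lambda<\infty$.

By Proposition 8, a subsequence of $(u_n)$ converges to a critical point of $J_\Lambda$. The limit is nonzero by (6.2). Thus $\Lambda\in\Sigma_+$.

**Part (iii).** Extend $p$ continuously to $\mathbb R^N$. Fix $x_0\in\overline\Omega$ and put $r=q(x_0)+|\gamma_\infty|/2$. By (1.2), $p(x_0)>r$. Let $W$ be the component of $\{p>r\}$ containing $x_0$.

If $W\subset\Omega$, then the choice $G=W$ gives $\gamma_\infty\ge q(x_0)-r=\gamma_\infty/2$, which is false. Since $\partial\Omega$ is smooth, $W$ therefore contains a ball disjoint from $\Omega$. Join this ball to $x_0$ by a finite chain of overlapping balls in $W$, with union $W'$. Poincaré's inequality gives

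$$\int_{W'}|u|^r\le C\int_{W'}|\nabla u|^r\le C(1+E(u))\qquad(u\in X).$$

Near $x_0$, $q$ is bounded by a constant smaller than $r$. Young's inequality and a finite covering of $\overline\Omega$ now give $\int|u|^q\le\tau E(u)+C_\tau$ for every $\tau>0$. So $J_\lambda$ is coercive and attains its minimum. By (1.2), $\gamma_0>0$, and the minimum is negative by (4.3). Hence $\lambda\in\Sigma_+$. ∎

### Proof of Proposition 3

We follow the truncation scheme of [10]. Replace $|t|^{q-2}t$ by $\operatorname{sgn}t$ for $|t|>1$. The resulting even functional is coercive, bounded below, and satisfies the Palais–Smale condition.

Choose a ball $B\subset\Omega$ with $\sup_Bq<\inf_Bp$. The functional is negative on small spheres in each finite-dimensional subspace of $C_c^\infty(B)$. By (K), it has nonzero critical points $u_n\to0$ in $X$. It remains to show that $|u_n|\le1$ for large $n$.

Write $u=u_n$, $S_t=\{|u|>t\}$ and $y(t)=\int(|u|-t)_+$. Testing with $(|u|-t)_+\operatorname{sgn}u$ gives $\int_{S_t}|\nabla u|^p\le\lambda y(t)$. By (2.2),

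$$y(t)\le C|S_t|^{1/N}\big(|S_t|+\lambda y(t)\big).$$

For $t\ge\frac12$ and $n$ large, $|S_t|$ is small and the last term is absorbed. Since $y'=-|S_t|$ almost everywhere, we obtain $y\le C(-y')^{1+1/N}$. Integrating this inequality gives

$$\|u_n\|_\infty\le\tfrac12+C\,y(\tfrac12)^{1/(N+1)}\le1$$

for large $n$. ∎

## References

1. S. Alama, Semilinear elliptic equations with sublinear indefinite nonlinearities, *Adv. Differential Equations* 4 (1999), 813–842.
2. A. Ambrosetti, H. Brezis, G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, *J. Funct. Anal.* 122 (1994), 519–543.
3. L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.
4. X. Fan, Global $C^{1,\alpha}$ regularity for variable exponent elliptic equations in divergence form, *J. Differential Equations* 235 (2007), 397–417.
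5. X. Fan, Remarks on eigenvalue problems involving the $p(x)$-Laplacian, *J. Math. Anal. Appl.* 352 (2009), 85–98.
6. X. Fan, Q. Zhang, Existence of solutions for $p(x)$-Laplacian Dirichlet problem, *Nonlinear Anal.* 52 (2003), 1843–1852.
7. X. Fan, Q. Zhang, D. Zhao, Eigenvalues of $p(x)$-Laplacian Dirichlet problem, *J. Math. Anal. Appl.* 302 (2005), 306–317.
8. X. Fan, D. Zhao, A class of De Giorgi type and Hölder continuity, *Nonlinear Anal.* 36 (1999), 295–318.
9. J. García-Melián, J. D. Rossi, J. C. Sabina de Lis, A variable exponent diffusion problem of concave-convex nature, *Topol. Methods Nonlinear Anal.* 47 (2016), 613–639.
10. K. Ho, P. Winkert, Infinitely many solutions to Kirchhoff double phase problems with variable exponents, arXiv:2210.02895.
11. L. Jeanjean, On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$, *Proc. Roy. Soc. Edinburgh Sect. A* 129 (1999), 787–809.
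12. V. Julin, Generalized Harnack inequality for nonhomogeneous elliptic equations, arXiv:1311.3619.
13. R. Kajikiya, A critical point theorem related to the symmetric mountain pass lemma and its applications to elliptic equations, *J. Funct. Anal.* 225 (2005), 352–370.
14. A. Marcos, J. Soninhekpon, On eigenvalue problems for the $p(x)$-Laplacian, arXiv:2308.00205.
15. M. Mihăilescu, V. Rădulescu, On a nonhomogeneous quasilinear eigenvalue problem in Sobolev spaces with variable exponent, *Proc. Amer. Math. Soc.* 135 (2007), 2929–2937; arXiv:math/0606156.
16. P. Pucci, J. Serrin, A mountain pass theorem, *J. Differential Equations* 60 (1985), 142–149.
17. Q. Zhang, A strong maximum principle for differential equations with nonstandard $p(x)$-growth conditions, *J. Math. Anal. Appl.* 312 (2005), 24–32.
18. Q. Zhang, C. Zhao, Existence of strong solutions of a $p(x)$-Laplacian Dirichlet problem without the Ambrosetti–Rabinowitz condition, *Comput. Math. Appl.* 69 (2015), 1–12.
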